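\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Expansion of the $N$-vector model for all $N$, and enumeration of the\\
self-avoiding polygons, in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to compute the first $n$ high-temperature coefficients of any correlation function of the $N$-vector spin model on a $d$-dimensional lattice, as exact rational functions of $N$, in time $\exp(O(n^{d/(d+1)}\log n))$ and with a memory polynomial in $n$. For a fixed integer $N$ the same recursion takes time $\exp(O(n^{1-1/d}))$, and at $N=0$ it enumerates the self-avoiding polygons. If arbitrary local weights are allowed, the exponent $d/(d+1)$ cannot be lowered unless the counting satisfiability hypothesis fails.
\end{abstract}
\maketitle

\section{Introduction}

The high-temperature (HT) expansion of the $N$-vector model collects in one family of rational functions of $N$ the series of the Ising, XY and Heisenberg models and, as $N\to0$, the generating functions of the self-avoiding walks and polygons \cite{dege}. In physics, the length of these series limits the accuracy with which critical parameters can be estimated. In combinatorics, one would like to know how fast the cost of an exact count must grow with the order $n$.

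Butera and Comi \cite{bc99} showed that the iteration of the Schwinger-Dyson (SD) equations gives every correlation function of the model with its full dependence on $N$, and therefore counts the polygons. They listed these up to 22 sides on the simple cubic (sc) and body-centered cubic (bcc) lattices. The iteration must store exponentially many correlation functions, about $2^n$ in their simplest example, and memory was its limiting resource.

The other relevant work falls into three groups:
i) long explicit series, reaching order 21 for general $N$ \cite{bc97}, order 33 for the susceptibility of the square-lattice XY model \cite{arisue}, and polygons with 130 sides on the square lattice \cite{cj} and 32 on the sc lattice \cite{cls};
ii) Zbarsky's algorithm \cite{zb}, which cuts the lattice along rarely crossed planes and counts the polygons in time $\exp(O(\sqrt{n\log n}))$ for $d=2$ and $\exp(O(n^{1-1/d}\log n))$ for $d\ge3$;
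iii) Tu's algorithm \cite{tu} for the Ising free energy, which takes time $\exp(O(n^{1-1/d}))$ and sublinear memory.
We know of no subexponential bound for general $N$, or for the XY or Heisenberg model alone.

In this note we compute the whole output of the SD method, dependence on $N$ included, in subexponential time and polynomial memory. Sparse cuts are not sufficient for this. A bond can carry many lines of an HT graph, and for the large values of $N$ needed to identify a rational function our estimate for the cuts is no better than exponential. We therefore stop cutting at cells of side $n^{1/(d+1)}$, and inside each cell we factorize over the $N$ spin components, which act as an additional dimension. We also show that the resulting exponent is optimal in a precise conditional sense. For a given $N$ the cutting can be carried to the end. This covers the continuous spins, removes the logarithms from Zbarsky's bounds at $N=0$, and agrees with Tu's time bound at $N=1$.

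Several tools are borrowed. The selection of a unique sparse cut by bisection appears in Refs.~\cite{tu,osipov}, after a related device of Nederlof \cite{ned}. The summation of the cost of the cuts over scales appears in Ref.~\cite{tu}. A balance between the volume of a cell and the number of crossings, with time as the additional dimension, is used in Ref.~\cite{osipov} to simulate Turing machines. The saving of memory by interpolation follows Ref.~\cite{ln}, and the treatment of $N=0$ by anticommuting variables follows Ref.~\cite{susy}.

\section{The HT expansion for the $N$-vector model}

We fix $d\ge2$, and all constants may depend on $d$. By a {\it lattice} we mean a graph with sites in $\mathbb Z^d$, in which the coordinates of the two ends of a bond differ by at most 1. In suitable coordinates the square, triangular, honeycomb, sc, bcc and face-centered cubic lattices are of this kind. Time is measured in bit operations, and $n$ is assumed large.

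Each site $x$ of a cube $\Lambda$ carries a unit vector $\vec s_x$ with $N$ components. A {\it configuration} $C$ is a list of $|C|$ pairs of sites, not necessarily adjacent. As in Ref.~\cite{bc99}, the general correlation function is
\begin{equation}
\langle\phi(C)\rangle=\frac1Z\int\phi(C)\,
\exp\Big(\beta\sum_{e=\{x,y\}}\vec s_x\cdot\vec s_y\Big)\prod_x d\vec s_x ,
\qquad \phi(C)=\prod_{\{x,y\}\in C}\vec s_x\cdot\vec s_y ,
\label{corr}
\end{equation}
where $e$ runs over the bonds and $d\vec s_x$ is the normalized uniform measure. In the $RP^{N-1}$ model the scalar products in the exponent are squared. Our main results are the following.

\medskip\noindent{\bf Theorem 1.} {\it Consider an infinite periodic lattice, and a configuration $C$ with $|C|$ fixed and with sites at distance $O(n)$ from the origin.

i) The coefficients of $\beta^0,\dots,\beta^n$ in $\langle\phi(C)\rangle$ can be computed, as ratios of polynomials in $N$, in time $\exp(O(n^{d/(d+1)}\log n))$.

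ii) For a given integer $1\le N\le n^2$, they can be computed in time $\exp(O(n^{1-1/d}N^{1/d}))$.

iii) The self-avoiding walks and polygons with at most $n$ steps can be enumerated in time $\exp(O(n^{1-1/d}))$.

In each case the memory is polynomial in $n$. Statements i) and ii) also hold for the $RP^{N-1}$ model.}
\medskip

All these problems reduce to one kind of sum. Attach to the sites independent standard Gaussian vectors $\vec u_x=(u_x^1,\dots,u_x^N)$, and denote their average by $\langle\cdot\rangle_0$. For a set $m=(m_e)$ of nonnegative bond multiplicities put
\begin{equation}
|m|=\sum_e m_e,\qquad U(m)=\prod_{e=\{x,y\}}\frac{(\vec u_x\cdot\vec u_y)^{m_e}}{m_e!}.
\end{equation}
Let $\Lambda$ have side at most $n^2$, and let $P$ be a monomial of degree at most $n$ in the $u_x^a$. Let $w_x(m)$ be integer weights, computable in time polynomial in $n$, such that $w_x$ depends only on the multiplicities of the bonds at $x$. We define
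\begin{equation}
S_k=\sum_{|m|=k}\ \prod_{x\in\Lambda}w_x(m)\ \langle P\,U(m)\rangle_0,\qquad k=0,\dots,n.
\label{sums}
\end{equation}

We shall also need a {\it supersymmetric} version of eq.~(\ref{sums}). In it each site carries two Gaussian components and a pair of Grassmann variables, with
\begin{equation}
\vec u_x\cdot\vec u_y=u_x^1u_y^1+u_x^2u_y^2+\bar\psi_x\psi_y+\bar\psi_y\psi_x .
\label{super}
\end{equation}
The average still factorizes over the sites, with $\langle\psi_x\rangle_0=\langle\bar\psi_x\rangle_0=0$ and $\langle\bar\psi_x\psi_x\rangle_0=-1$. We write $c$ for the number of terms in a scalar product, so that $c=N$ in the ordinary case and $c=4$ here.

\medskip\noindent{\bf Theorem 2.} {\it Let $c\le n^2$. With a memory polynomial in $n$, the sums $S_0,\dots,S_n$ can be computed

a) in time $\exp(O(n^{1-1/d}c^{1/d}))$, in both cases;

b) in time $\exp(O(n^{d/(d+1)}\log n))$, uniformly in $N$, in the ordinary case.}
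\medskip

Theorem 2 is proved in the next section. Let us first derive Theorem 1 from it.

The coefficient of $\beta^k$ in eq.~(\ref{corr}) is $1/k!$ times a sum, over the $k$-tuples of bonds, of the joint cumulant at $\beta=0$ of $\phi(C)$ and the corresponding scalar products. Such a cumulant vanishes unless every bond of the tuple is connected to a site of $C$ through bonds of the tuple. Hence a cube of side $O(n)$ gives the coefficients of the infinite lattice through order $n$.

The length and the direction of a Gaussian vector are independent. The average on the sphere of a monomial of degree $2k$ is therefore its Gaussian average divided by $D_k=N(N+2)\cdots(N+2k-2)$, while odd monomials average to zero. Expanding the exponential, we get
\begin{equation}
Z\langle\phi(C)\rangle=\sum_m\frac{\beta^{|m|}}{\prod_xD_{k_x}}
\Big\langle U(m)\prod_{\{x,y\}\in C}\vec u_x\cdot\vec u_y\Big\rangle_0 .
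\label{ht}
\end{equation}
Here $2k_x$ is the number of ends at $x$ of the bonds of $m$ and the pairs of $C$, and only the $m$ for which all these numbers are even are retained. The case $C=\emptyset$ gives $Z$.

Put $n'=n+|C|$. The product over $C$ is a sum of $N^{|C|}$ monomials $P$. Taking $w_x=D_{n'}/D_{k_x}$, or $w_x=0$ if the number of ends at $x$ is odd, we obtain each coefficient of eq.~(\ref{ht}) from polynomially many sums (\ref{sums}), up to the known factor $D_{n'}^{|\Lambda|}$. Dividing the two series takes polynomial time. Thus ii) follows from a).

By Wick's theorem, the average in eq.~(\ref{ht}) is $1/\prod_e m_e!$ times a sum, over the pairings of the ends at each site, of $N$ raised to the number of loops. This sum is the circuit partition polynomial of the multigraph \cite{mr}, and its degree is at most $|m|+|C|=\sum_xk_x$. A coefficient of order at most $n$ in $\langle\phi(C)\rangle$ is a signed sum of products of such terms, and in each product the $k_x$ add up to at most $n'$. The factor $N+2i$ occurs in $D_{k_x}$ only if $k_x>i$. Hence multiplication by
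\begin{equation}
\Delta(N)=\prod_{i=0}^{n'-1}(N+2i)^{\lfloor n'/(i+1)\rfloor}
\end{equation}
turns the coefficient into a polynomial of degree at most $n'+\deg\Delta=O(n\log n)$. We recover this polynomial from its values at the first $O(n\log n)$ positive integers, so that i) follows from b).

For the $RP^{N-1}$ model only even multiplicities $m_e=2r$ occur. Each has an additional integer factor $(2r)!/r!$, which we include in the weight of one end of $e$. The same argument then applies with $2n$ in place of $n$.

For iii) we use the supersymmetric sums. Let $T$ be the symmetric matrix with an indeterminate $z_e$ in the two positions of each bond $e$, and zero elsewhere. In the average of $\exp(\sum_e z_e\,\vec u_x\cdot\vec u_y)$, each Gaussian component gives $\det(1-T)^{-1/2}$ and the Grassmann pair gives $\det(1-T)$. These factors cancel, and for $x\neq0$
\begin{equation}
\sum_m z^m\langle u_0^1u_x^1\,U(m)\rangle_0=\big[(1-T)^{-1}\big]_{0x}.
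\end{equation}
Thus $\langle u_0^1u_x^1U(m)\rangle_0$ counts the walks from $0$ to $x$ that traverse each bond $e$ exactly $m_e$ times. Take $w_y=1$ if the total multiplicity at $y$ is at most 2 (at most 1 for $y=0,x$), and $w_y=0$ otherwise. Then $S_k$ is the number of $k$-step self-avoiding walks from $0$ to $x$. For $k\ge3$, the sum of $S_{k-1}$ over the neighbors $x$ of $0$ is twice the number of $k$-sided polygons through $0$. Letting the origin run over a unit cell, we obtain iii) from a).

\section{The recursion for the HT coefficients}

{\it A grid for each graph.} Let $2^J$ be the least power of 2 not smaller than $n^2$, and place $\Lambda$ inside $[0,2^J)^d$. Sites outside $\Lambda$ are isolated and have weight 1. Given a {\it shift} $\tau=\sum_{j=1}^J\tau_j2^{j-1}$ with $\tau_j\in\{0,1\}$, the {\it cells} of level $j\le J$ are the cubes
\[
(\tau,\dots,\tau)+2^jy+[0,2^j)^d,\qquad y\in\mathbb Z^d .
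\]
The cube $(\tau-2^J,\dots,\tau-2^J)+[0,2^{J+1})^d$ contains $\Lambda$. We call it the {\it root} and assign to it the level $J+1$. A cell of level $j\ge1$ is the union of $2^d$ cells of level $j-1$, its {\it children}.

For $0\le j\le J$ define
\begin{equation}
H_j(m)=\sum_{e=\{x,y\}}m_e\ \#\{i:\ x_i\ne y_i,\ \max(x_i,y_i)\equiv\tau \!\!\pmod{2^j}\}.
\end{equation}
A bond joins two different cells of level $j$ exactly when the count on the right is positive. The quantity $H_j$ is linear in $m$ and depends only on the digits $\tau_1,\dots,\tau_j$. Moreover $H_0\le d|m|$.

We say that $h=(h_0,\dots,h_J)$ is {\it admissible} for $\tau$ if its entries are nonnegative integers with
\begin{equation}
h_0\le dn,\qquad 2h_j+\tau_j\le h_{j-1}\quad(j=1,\dots,J).
\label{adm}
\end{equation}
For every $m$ with $|m|\le n$ there is exactly one shift for which $(H_0(m),\dots,H_J(m))$ is admissible. Indeed, suppose that $\tau_1,\dots,\tau_{j-1}$ have been fixed, and let $A$ and $B$ be the values of $H_j$ for $\tau_j=0$ and $\tau_j=1$. Then $A+B=H_{j-1}$. The $j$th inequality holds with $\tau_j=0$ if and only if $A\le B$, and with $\tau_j=1$ if and only if $B<A$. Each digit is therefore determined by the preceding ones. Notice that eq.~(\ref{adm}) implies
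\begin{equation}
h_j\le dn/2^j .
\label{sparse}
\end{equation}

\medskip
{\it The recursion.} Fix $\tau$ and write $H(m)=(|m|,H_0(m),\dots,H_J(m))$. Let $Q$ be a cell, $\mu$ a set of multiplicities on the bonds with exactly one end in $Q$, and $P$ a monomial in the variables of the sites of $Q$. For a vector $g=(g_*,g_0,\dots,g_J)$ of nonnegative integers define
\begin{equation}
F(Q,\mu,P,g)=\sum_{m:\,H(m)=g}\ \prod_{x\in Q}w_x(m+\mu)\ \langle P\,U(m)\rangle_0 ,
\label{F}
\end{equation}
where $m$ is supported on the bonds with both ends in $Q$. Since each $m$ has exactly one admissible shift,
\begin{equation}
S_k=\sum_\tau\ \sum_{h\ {\rm admissible\ for}\ \tau}F\big({\rm root},0,P,(k,h)\big).
\label{top}
\end{equation}

Let $Q$ have level $j\ge1$ and children $Q_1,\dots,Q_{2^d}$. Its {\it wall} is the set of bonds joining two different children. For a bond $e=\{x,y\}$ write $\vec u_x\cdot\vec u_y=\sum_{a=1}^c\gamma_{e,a}$, where $\gamma_{e,a}$ is the product of a variable at $x$ and a variable at $y$. The $\gamma_{e,a}$ commute with everything, also in the case (\ref{super}). On each bond of the wall we can therefore expand
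\begin{equation}
\frac{(\vec u_x\cdot\vec u_y)^{m_e}}{m_e!}=\sum_{r_{e,1}+\dots+r_{e,c}=m_e}\ \prod_{a=1}^c\frac{\gamma_{e,a}^{\,r_{e,a}}}{r_{e,a}!}.
\end{equation}

An array $r=(r_{e,a})$ on the wall determines the multiplicities $m^r_e=\sum_ar_{e,a}$. Together with $\mu$, these determine the multiplicities $\mu_i$ on the bonds leaving each $Q_i$. Sorting the variables by child, we can write
\[
P\prod_{e,a}\gamma_{e,a}^{\,r_{e,a}}=\epsilon(r)\,P_1\cdots P_{2^d},
\]
where $P_i$ is a monomial in the variables of $Q_i$. The factor $\epsilon(r)$ is 1 in the ordinary case. In the supersymmetric case it is the sign of the reordering, or 0 if a Grassmann variable is repeated.

All the remaining bonds lie inside single children, and their factors are even in the Grassmann variables. Hence the average factorizes over the children; if some $P_i$ is odd in those variables, both sides vanish. The weights also factorize, because $w_x$ involves only the bonds at $x$. We obtain
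\begin{equation}
F(Q,\mu,P,g)=\sum_r\frac{\epsilon(r)}{\prod_{e,a}r_{e,a}!}
\sum_{g^{(1)}+\dots+g^{(2^d)}=g-H(m^r)}\ \prod_{i=1}^{2^d}F(Q_i,\mu_i,P_i,g^{(i)}).
\label{rec}
\end{equation}

We evaluate eqs.~(\ref{top}) and (\ref{rec}) depth first, recomputing each value when it is needed. At each of the $O(\log n)$ levels only the arguments, the summation indices and a partial result are stored. The denominators divide $n!$, and all the numbers have polynomially many digits. The memory is therefore polynomial in $n$.

\medskip
{\it The number of terms.} In every call $g\le(k,h)$ entry by entry. Each line on a wall of level $j$ contributes at least 1 to $H_{j-1}$. By eq.~(\ref{sparse}) we need only the arrays with
\[
\sum_{e,a}r_{e,a}\le\kappa_j=\lfloor 2dn/2^j\rfloor .
\]
The wall has at most $d\,3^{d-1}2^{j(d-1)}$ bonds, so an array has at most $\alpha_j=c\,d\,3^{d-1}2^{j(d-1)}$ entries. The number of arrays is then at most
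\begin{equation}
B_j=\binom{\alpha_j+\kappa_j}{\kappa_j}.
\end{equation}
The vector $g$ can be divided among the children in at most $(dn+1)^{2^d(J+2)}=\exp(O(\log^2n))$ ways. A bound of the same form holds for the number of terms in eq.~(\ref{top}). If the recursion is stopped at level $j_0$, and a cell of that level can be evaluated in time $t_0$, the total time is at most
\begin{equation}
\exp(O(\log^3n))\ t_0\prod_{j=j_0+1}^{J+1}B_j .
\label{time}
\end{equation}

\medskip
{\it A given number of components.} Take $j_0=0$. For a single site $x$, eq.~(\ref{F}) gives $w_x(\mu)\langle P\rangle_0$ if $g=0$ and zero otherwise, so $t_0$ is polynomial.

For $0<\theta<1$ and $y\geq 0$ we have $\log(1+y)\le y^\theta/\theta$, because $(1+y)^\theta\le1+y^\theta$. Consequently
\begin{equation}
\log\binom{\alpha+\kappa}{\kappa}\le\kappa\log\Big(1+\frac\alpha\kappa\Big)+\alpha\log\Big(1+\frac\kappa\alpha\Big)
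\le\frac{\alpha^\theta\kappa^{1-\theta}}{\theta(1-\theta)} .
\end{equation}
With $\lambda=(n/c)^{1/d}$ this gives
\begin{equation}
\log B_j=O\Big(\frac n\lambda\Big(\frac{2^j}{\lambda}\Big)^{\theta d-1}\Big).
\end{equation}
Choose $\theta=3/(2d)$ when $2^j<\lambda$, and $\theta=1/(2d)$ otherwise. The last exponent is then $1/2$ and $-1/2$ respectively, so the sum over $j$ is bounded by two convergent geometric series. Therefore $\sum_j\log B_j=O(n/\lambda)=O(n^{1-1/d}c^{1/d})$, which proves part a) of Theorem 2.

\medskip
{\it An arbitrary number of components.} The bound just obtained is useless for $N$ of order $n$, which is the range required by the interpolation. Let us instead stop at the largest level $j_0$ with $L=2^{j_0}\le n^{1/(d+1)}$. Since $\alpha_j$ is polynomial in $n$,
\begin{equation}
\sum_{j>j_0}\log B_j\le\sum_{j>j_0}\kappa_j\log(\alpha_j+1)=O\Big(\frac nL\log n\Big).
\label{walls}
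\end{equation}

It remains to evaluate a cell $Q$ of side $L$, which contains $E=O(L^d)$ bonds. Write $P=P^1\cdots P^N$, where $P^a$ involves only the $a$th components. Different components are independent, so that
\begin{equation}
\sum_mz^m\langle P\,U(m)\rangle_0=\prod_{a=1}^N\Big\langle P^a\exp\Big(\sum_{e=\{x,y\}\subset Q}z_e\,u_x^au_y^a\Big)\Big\rangle_0 .
\label{fact}
\end{equation}
Each factor is a series in only $E$ variables, however large $N$ is. We need only the coefficients with all $m_e\le n$, and so we may truncate the $a$th factor to the polynomial
\begin{equation}
f_a(z)=\sum_{r\in\{0,\dots,n\}^E}\ \prod_e\frac{z_e^{r_e}}{r_e!}\ \Big\langle P^a\prod_e(u_x^au_y^a)^{r_e}\Big\rangle_0 .
\end{equation}
The last average is a product of moments of single Gaussian variables. Thus $f_a$ can be evaluated at a point by adding $(n+1)^E$ explicit terms, one at a time.

The product $f_1\cdots f_N$ has degree at most $Nn$ in each variable. If $\ell_0,\dots,\ell_{Nn}$ are the Lagrange polynomials for the nodes $0,\dots,Nn$, we get
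\begin{equation}
\langle P\,U(m)\rangle_0=\sum_{y\in\{0,\dots,Nn\}^E}\ \prod_{a=1}^Nf_a(y)\ \prod_e[z^{m_e}]\,\ell_{y_e}(z).
\end{equation}
We insert this formula in eq.~(\ref{F}), which has at most $(n+1)^E$ terms. The result is three nested sums. Their terms have a common denominator with polynomially many digits, and they can be accumulated in polynomial memory. The time is
\begin{equation}
t_0\le n^{O(1)}(n+1)^{2E}(Nn+1)^E=\exp(O(L^d\log n)).
\label{cell}
\end{equation}
Both $n/L$ and $L^d$ are $O(n^{d/(d+1)})$. Equations (\ref{time}), (\ref{walls}) and (\ref{cell}) now prove part b) of Theorem 2.

\section{The optimality of the exponent}

On a three-dimensional lattice we have found the exponent $2/3$ for each fixed $N$, and $3/4$ for all $N$ together. It is natural to ask whether the second value is an artifact of the method.

The counting satisfiability hypothesis \cite{sh} states that for no $\varepsilon>0$ can the solutions of a 3-CNF formula of length $M$ be counted in time $O(2^{M^{1-\varepsilon}})$. It is not contradicted by the recently announced refutations of the exponential time hypothesis. We use the following form of Valiant's reduction \cite{dell}: in polynomial time, such a formula can be converted into a matrix with $O(M)$ nonzero entries, all $\pm1$, whose permanent is a known nonzero multiple of the number of solutions.

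\medskip\noindent{\bf Theorem 3.} {\it Suppose that for some $\sigma<d/(d+1)$ the sums $S_0,\dots,S_n$ with $P=1$ can be computed in time $\exp(O(n^\sigma))$ for all lattices, all weights and all $N\le n$. Then, for some $\varepsilon>0$, the permanent of a matrix with $M$ nonzero entries $\pm1$ can be computed in time $\exp(O(M^{1-\varepsilon}))$. In particular, the counting satisfiability hypothesis fails.}
\medskip

The proof is based on the remark that, at the highest order in $N$, a pair of wires acts as an independent channel. About $L^{d-1}$ wires of length $L$ can then carry about $L^d$ connections.

\medskip
{\it The graph.} The permanent is a weighted sum over the perfect matchings of a bipartite graph with $M$ edges. A vertex of degree larger than 3 can be split into two vertices, one with two of its edges and one with the rest, joined through a new vertex by two edges of weight 1. This does not change the sum. We may therefore assume that there are $O(M)$ vertices, of degree at most 3. By K\"onig's theorem the edges then split into three matchings.

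Choose a power of two $L$, with $L^d=2^b=O(M)$, large enough to give the vertices of each side distinct {\it addresses} in $\{0,\dots,L-1\}^d$. An address is a string of $b$ bits. By the theorem of Bene\v s \cite{benes}, any permutation of the addresses can be realized in $2b-1$ steps as follows. Each step has a fixed bit, every item either stays or flips that bit, and no two items ever share an address. The routing can be found in polynomial time.

We route the three matchings separately, and replace each edge by a path of $2b-1$ edges through new vertices placed at the addresses visited. The first edge of the path inherits the weight and the others have weight 1. Since the paths have odd length, the sum over the perfect matchings is again unchanged.

The resulting graph $\Gamma$ has $V=O(Mb)$ vertices, $O(b)$ at each address. Each edge has one of $O(b)$ {\it labels}, which specifies the matching and the step. It runs from a tail address $t$ either to $t$ or to the address $t^*$ obtained by flipping the bit of its step. Different edges with the same label have different tail addresses.

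\medskip
{\it The wires.} Consider a label whose bit belongs to the coordinate $p$, and fix a coordinate $q\ne p$. To an edge $e$ with this label and with tail address $t$ we assign two wires:
i) $X(e)$ follows the line through $t$ in the direction $p$;
ii) $Y(e)$ follows the lines through $t$ and $t^*$ in the direction $q$, and the segment joining them on which the $q$th coordinate equals $t_p$.

Two edges have the same $X$ wire exactly when their labels agree and their tail addresses agree outside the coordinate $p$. The same rule, with $q$ in place of $p$, holds for the $Y$ wires. Hence {\it the pair $X(e),Y(e)$ determines $e$}. Both wires are trees with $O(L)$ addresses, and both visit $t$ and $t^*$. For each label, an address is visited by at most one $X$ wire and three $Y$ wires.

Now replace each address by a block of $\mathbb Z^d$ of side $b^{O(1)}$. Draw the wires as mutually disjoint trees of bonds passing through the blocks of their addresses. Represent each vertex $v$ of $\Gamma$ by a further site $o_v$ in its block. For each edge $e$ at $v$, join $o_v$ by one bond to a site $x_{v,e}$ on a branch of $X(e)$, and by another to a site $y_{v,e}$ on a branch of $Y(e)$. Our lattice has no other bonds.

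This drawing is possible because each block has to contain a graph of size $O(b)$ and of degree at most 6, while a point of $\mathbb Z^d$ has at least 8 available neighbors. The connections are given separate tracks, and two tracks cross, without sharing a site, along the diagonals of a unit square.

For $e=vv'$, let $l_e$ be the distance from $x_{v,e}$ to $x_{v',e}$ along $X(e)$, plus the distance from $y_{v,e}$ to $y_{v',e}$ along $Y(e)$. Then $l=\max_el_e\le Lb^{O(1)}$.

\medskip
{\it The weights.} All sites other than the $o_v$ have weight 1. The weight at $o_v$ is $\omega_{v,e}$ if the two bonds belonging to some edge $e$ have multiplicity 1 and the other bonds at $o_v$ have multiplicity 0. It vanishes in all other cases. We set $\omega_{v,e}=1$ if $v$ is the head of $e$. If $v$ is the tail, $\omega_{v,e}$ is the weight of $e$ times $\xi^{\,l-l_e}$, where $\xi$ is an integer parameter.

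Averaging over the vector at $o_v$ turns its two bonds into the scalar product of the vectors at $x_{v,e}$ and $y_{v,e}$. The sum over the multiplicities on the wires rebuilds a Gaussian weight. If $A$ is the adjacency matrix of the union of the wires, we find the identity of formal series
\begin{equation}
\det(1-\beta A)^{N/2}\sum_k\beta^{k-2V}S_k=\sum_{(e_v)}\ \prod_v\omega_{v,e_v}\
\Big\langle\prod_v\vec u_{x_{v,e_v}}\cdot\vec u_{y_{v,e_v}}\Big\rangle_G .
\label{wick}
\end{equation}
Here each vertex $v$ chooses an incident edge $e_v$, and in $\langle\cdot\rangle_G$ each component has covariance $G=(1-\beta A)^{-1}$. The entry of $G$ between different wires vanishes. Between two sites at distance $\delta$ on the same wire it is $\beta^\delta(1+O(\beta))$.

A nonzero Wick contraction in eq.~(\ref{wick}) consists of two pairings of the $V$ vertices, one along the $X$ wires and one along the $Y$ wires. It carries a factor $N$ for each cycle of their union. There are at most $V/2$ cycles, with equality exactly when the two pairings coincide. In that case two paired vertices $v,v'$ have chosen edges with the same two wires, and so $e_v=e_{v'}=vv'$.

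The coefficient of $N^{V/2}$ is therefore a sum over the perfect matchings of $\Gamma$, each occurring once. If we substitute $\xi=\beta$, each edge of a matching contributes its weight times $\beta^l(1+O(\beta))$. Thus the coefficient of $N^{V/2}\beta^{lV/2}$ is the permanent.

This coefficient involves only the $S_k$ with
\begin{equation}
k\le n=2V+lV/2=M^{1+1/d}(\log M)^{O(1)} .
\end{equation}
These are polynomials of degree at most $n/2$ in $N$ and at most $lV$ in $\xi$, and we obtain them from polynomially many evaluations. The determinant is expanded in polynomial time. Since $\sigma(1+1/d)<1$, the total time is $\exp(O(M^{1-\varepsilon}))$ for some $\varepsilon>0$. This proves Theorem 3.

\section{Conclusions}

A single recursion, stopped at two different scales, gives both the HT series for all $N$ and the series for a given $N$, including the polygon generating function. It requires no list of graphs and no table of correlation functions, so that the memory barrier of the SD iteration disappears. Continuous spins, for which Ref.~\cite{bc99} regarded the algebraic methods as inefficient, turn out to have the same time exponent as the Ising model. Any other model that can be written in the form (\ref{sums}) is covered as well.

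The limitations should also be stated. Our bounds are asymptotic, their constants are large and grow with $d$, and we have computed no new coefficients. At the orders now accessible the existing methods may well remain faster. Theorem 3 concerns diluted lattices with arbitrary local weights. It shows, conditionally, that no method of the generality of Theorem 2 can have a smaller exponent for all $N$, but it does not exclude an algorithm that exploits the translation invariance of the $N$-vector model. Whether such an algorithm exists, and whether the logarithm in Theorem 1 i) can be removed, are questions that we leave open.

\end{document}
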